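\documentclass[12pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\mms}{\boldsymbol{\mu}}
\newcommand{\aps}{\mathrm{APS}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\fee}{\mathrm{fee}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Half of the Maximin Share for Subadditive Agents\\ with $(1+\sqrt2)n$ Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among $n$ agents with subadditive valuations. The $1$-out-of-$d$ maximin share of an agent is the value she can secure by splitting the goods into $d$ bundles and keeping the worst one. For subadditive valuations, no more than half of this share can be guaranteed, however large $d$ is. Our main result is that half is attainable for all agents at once whenever $d\ge(1+\sqrt2)n$. Earlier methods need $d$ of order $n\log n$, and $d\ge n$ is necessary. The result extends to arbitrary entitlements, with the anyprice share as the benchmark. The proof lets the agents revise bids in a game with a quadratic cost function, and gives each of them a winning strategy by strategy stealing. We also derive guarantees for smaller $d$. They end at a ratio of $1/5$ for $d=n$, where the best published ratio is $1/8$. Whether half is attainable for $d=n$ remains open.
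\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the fair division of indivisible goods among agents whose valuations need not be additive. Our benchmark is the maximin share of \citet{Budish11}. An agent splits the goods into $d$ bundles and receives the one she likes least. The best value she can obtain in this way is her $1$-out-of-$d$ maximin share. When $d$ is the number $n$ of agents, it is simply called her maximin share (MMS). These shares cannot always be met simultaneously, even for additive valuations \citep{KPW18}. One therefore asks for a fraction of the share, or takes $d$ larger than $n$.

\citet{AMNS17} computed $(2/3-\varepsilon)$-approximate allocations for additive valuations in polynomial time. They asked for the best possible fraction, and they also raised the question for non-additive valuations. The widest standard class for which one can hope for an answer is that of subadditive valuations, where a union of two sets is never worth more than the sum of their values. For this class, a constant fraction was obtained only very recently \citep{FF26,NPS26}.

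The natural target here is one half. Nothing better is possible for any $d$ (Example~\ref{ex:tight}), and whenever a bundle is cut in two, one of the pieces retains half of its value. This observation underlies the rounding method of \citet{Feige09}, which gives each agent half of her share with probability $1/2$. The obstacle is to satisfy \emph{all} agents in the same outcome. An agent who is satisfied may be ruined by the loss of a tiny part of her bundle, so repairing the outcome for one agent can spoil it for everybody else. The known ways around this either give up on the ratio $1/2$ or pay a factor that grows with $n$.
\bigskip

\noindent{\bf Contribution:}
Our main result, in Section~\ref{sec:main}, is that every agent can receive half of her $1$-out-of-$\lceil(1+\sqrt2)n\rceil$ maximin share. The ratio is optimal, and the number of bundles is optimal up to a factor of $1+\sqrt2$. To the best of our knowledge, no linear bound on the number of bundles has appeared before. More generally, if agents have entitlements $w_1,\dots,w_n$ that sum to $1$, then each agent $i$ can receive half of her anyprice share at entitlement $0.414\,w_i$.

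Both statements follow from a theorem about set systems that makes no reference to values (Theorem~\ref{thm:main}). Its proof does not round a fractional solution. The agents bid for the goods and may revise their bids in turns, at a cost. We show that, from suitable opening bids, each agent has a strategy that ends with an acceptable bundle against \emph{every} behavior of the others. When all of them follow these strategies, all are satisfied.

In Section~\ref{sec:fewer} we trade value for fewer bundles. A third of the share is attainable with $d\ge1.82n$, and a quarter with $d\ge1.45n$. With a greedy preliminary phase we reach $d=n$ at a ratio of $1/5$, for both the maximin share and the anyprice share. The previous ratios were $1/8$ and $1/9$, respectively \citep{FF26}.

We do not settle whether half of the maximin share is attainable when $d=n$. Also, our results are existential, and the proofs do not give polynomial time algorithms.
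\bigskip

\noindent{\bf Related Work:}
For $d=n$, the best known ratios are $7/9$ for additive valuations \citep{HZ25}, $10/27$ for submodular valuations \citep{BUF23}, and $5/16$ for XOS valuations \citep{LS26}. Shares with $d>n$ have mostly been studied for additive valuations, see, e.g., \citet{HSS22}.

For subadditive valuations, \citet{GHS22} proved an upper bound of $1/2$ and a guarantee of $\Omega(1/\log m)$, where $m$ is the number of goods. A series of works brought the guarantee to $\Omega(1/\log\log n)$ \citep{SS25,Feige25} and then to $\Omega(1/\log^*n)$ \citep{LS26}. The constants $1/8$ of \citet{FF26} and $1/9$ of \citet{NPS26} are obtained by constructing two overlapping allocations and merging them. \citet{FF26} also show that the optimal ratio is the reciprocal of an integer, and ask whether it equals $1/2$.

The ratio $1/2$ itself is known for at most four agents and for two types of agents \citep{CCMS25}. In general, the amplification theorem of \citet{LS26} gives half of the $1$-out-of-$d$ share for some $d=O(n\log n)$. This is the closest predecessor of our main result.

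Our proof draws on several earlier ideas. Bidding like a copy of one's competitors goes back to \citet{FFGL13}, and it is central to \citet{MNP26}, \citet{LS26} and \citet{FF26}. In those works the copy is a random sample, and the conclusion holds with some probability. Playing two winning strategies of an opponent against each other, and then combining one strategy per agent, is the determinacy method of \citet{Marks16} from Borel combinatorics. Threshold budgets come from the theory of Richman games \citep{LLPSU99}. Bidding games have been used in fair division by \citet{BEF24}, and strategy stealing by \citet{Feige25}. The packing program of Section~\ref{sec:warmup} is a variant of the one in \citet{FF26} and \citet{NPS26}. Serving small bundles first is familiar from hereditary set systems \citep{LV21}.

\section{Definitions and Notation}\label{sec:defs}

Let $N=[n]$ be the set of agents and let $M$ be a set of $m$ goods. Each agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive}, i.e., $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq M$. An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of pairwise disjoint sets. By monotonicity, leftover goods can be handed out arbitrarily.

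\begin{definition}
The $1$-out-of-$d$ maximin share of agent $i$ is
\[
\mms_i(d)=\max_{(P_1,\dots,P_d)}\ \min_{j\in[d]} v_i(P_j),
\]
where the maximum is over all partitions of $M$ into $d$ bundles.
\end{definition}

A probability distribution over subsets of $M$ has \emph{load at most $p$} if every good belongs to the random set with probability at most $p$.

\begin{definition}[\citealp{BEF24}]
The anyprice share $\aps_i(w)$ of agent $i$ at entitlement $w$ is the largest $\tau$ such that some distribution of load at most $w$ is supported on sets $S$ with $v_i(S)\ge\tau$.
\end{definition}

\citet{BEF24} show that this agrees with a definition in terms of prices. The uniform distribution on a partition has load $1/d$, so $\aps_i(1/d)\ge\mms_i(d)$. The following standard instances mark the limits of what can be proved.

\begin{example}\label{ex:tight}
Let $n\ge2$ and $M=[d]^n$. The \emph{slices} of agent $i$ are the $d$ sets obtained by fixing the $i$th coordinate. Let $v_i(S)=2$ if $S$ contains a slice of $i$, and $v_i(S)=1$ for every other nonempty set. These valuations are subadditive and $\mms_i(d)=2$. Slices of different agents intersect, so at most one agent can get more than half of her share.

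Next, let there be $d<n$ goods, each worth $1$ to every agent, with additive valuations. Then $\mms_i(d)=1$, but some agent receives nothing. \qed
\end{example}

Most of our arguments only use the sets an agent is content with. So we let each agent have a family of \emph{acceptable} sets that is closed under taking supersets. All other sets are \emph{poor} for her. We assume that the empty set is poor, since otherwise the agent can be ignored.

\begin{definition}
A set is \emph{$j$-unavoidable} for an agent if it is not the union of $j$ sets that are poor for her. A $2$-unavoidable set is just called \emph{unavoidable}.
\end{definition}

Finally, $\one$ denotes the all-ones vector in $\mathbb R^M$. For a vector $u$ and a set $S$, we write $u|_S$ for the vector that equals $u$ on $S$ and is zero elsewhere.

\section{Warmup: Some Useful Properties of Unavoidable Sets}\label{sec:warmup}

We start with the only place where subadditivity is used.

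\begin{myclaim}\label{cl:value}
Let $\tau>0$, and let a set be acceptable for agent $i$ if and only if its value is at least $\tau$. Then every set of value at least $j\tau$ is $j$-unavoidable for her.
\end{myclaim}
\begin{proof}
A union of $j$ poor sets has value less than $j\tau$.
\end{proof}

Our main theorem asks for distributions of small load over unavoidable sets. We now explain how to extract these from sets that are $j$-unavoidable for a larger $j$. The rest of this section is needed only in Section~\ref{sec:fewer}.

Fix an agent. A \emph{fractional packing} is a family of sets with nonnegative weights, such that the sets containing any given good have total weight at most $1$. The \emph{capacity} $\capa(R)$ of a set $R$ is the largest total weight of a fractional packing of unavoidable subsets of $R$.

\begin{myclaim}\label{cl:combine}
Let $(\omega_B)$ be the weights of a fractional packing, let $D\subseteq M$, and suppose that $T=\sum_B\omega_B\,\capa(B\cap D)$ is positive. Then there is a distribution of load at most $1/T$ over unavoidable subsets of $D$.
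\end{myclaim}
\begin{proof}
Take an optimal packing inside each $B\cap D$, scale it by $\omega_B$, and add up these packings. The result is a fractional packing of total weight $T$. Divide its weights by $T$.
\end{proof}

The next lemma says that the capacity of a $j$-unavoidable set is close to $j/2$ or more, provided that small sets are poor. It tolerates a set $L$ of exceptional goods. Let
\[
g(t)=\frac{t}{2t+1}.
\]

\begin{lemma}\label{lem:capacity}
Let $j\ge2$ and $t\ge1$ be integers, and let $R$ be $j$-unavoidable. Suppose that $L\subseteq R$ is a union of two poor sets, and that every subset of $R\setminus L$ with at most $t$ goods is poor. Then
\[
\capa(R)\ge1+(j-2)\,g(t).
\]
\end{lemma}
\begin{proof}
By linear programming duality, there are nonnegative weights $\pi$ on the goods of $R$ such that $\pi(R)=\capa(R)$ and every unavoidable subset of $R$ has weight at least $1$. We show by induction on $k\ge2$ that every $k$-unavoidable set $R'\subseteq R$ has weight at least $1+(k-2)g(t)$. This is immediate for $k=2$. For $k\ge3$ it suffices to find a poor subset of $R'$ of weight at least $g(t)$, because removing it leaves a $(k-1)$-unavoidable set.

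Let $Y$ consist of the $t$ heaviest goods of $R'\setminus L$, or of all of them if there are fewer. The set $Y$ is poor, so we are done if $\pi(Y)\ge g(t)$. Otherwise, every good of $H=R'\setminus(L\cup Y)$ weighs less than $1/(2t+1)$.

Now $R'\cap L$ is a union of two poor sets, whereas $(R'\cap L)\cup H=R'\setminus Y$ is unavoidable. Add the goods of $H$ to $R'\cap L$ one at a time, and let $Z$ be the set just before the first unavoidable set appears. Then $\pi(Z)>1-\frac1{2t+1}=2g(t)$. Since $Z$ is a union of two poor sets, one of these weighs at least $g(t)$.
\end{proof}

\section{Half of the Share with $(1+\sqrt2)n$ Bundles}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Suppose that each agent $i$ has a distribution $\mathcal D_i$ of load at most $p_i$ over sets that are unavoidable for her. If $\sum_{i\in N}p_i<\sqrt2-1$, then there is an allocation in which every agent receives an acceptable set.
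\end{theorem}

We first record what it means for subadditive valuations.

\begin{corollary}\label{cor:half}
Consider $n$ agents with subadditive valuations.
\begin{itemize}
\item[(i)] If $d\ge(1+\sqrt2)n$, there is an allocation with $v_i(A_i)\ge\frac12\mms_i(d)$ for all $i\in N$.
\item[(ii)] If $w_1,\dots,w_n$ are positive entitlements that sum to $1$ and $0<\beta<\sqrt2-1$, there is an allocation with $v_i(A_i)\ge\frac12\aps_i(\beta w_i)$ for all $i\in N$.
\end{itemize}
\end{corollary}
\begin{proof}
For (ii), ignore the agents whose share is zero. For the others, call a set acceptable if it is worth at least $\frac12\aps_i(\beta w_i)$. By Claim~\ref{cl:value}, the distribution that defines the anyprice share is supported on unavoidable sets, so Theorem~\ref{thm:main} applies. For (i), take $w_i=1/n$ and $\beta=n/d$. As $\sqrt2$ is irrational, $\beta$ is strictly less than $\sqrt2-1$.
\end{proof}

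\noindent{\bf Proof Outline:}
An agent wins a good if she bids more on it than all the others together. Raising a bid costs money, and lowering it brings a refund. Each agent sees this process as a two-player game against everybody else.

Among the positions where she has no bids and can be defeated, we pick one where she is almost as rich as possible. We call the opponent's bids in that position her \emph{ghost}. Suppose that she opens the real game by outbidding her ghost on an unavoidable set, and that she can still be defeated. She then plays the real game and the ghost's game side by side. In each of them she bids one more than the opponent bids in the other. Every good of her set is then won in one of the two games, so she always has an acceptable set in one of them. She can only be stopped by running out of money in one game. The costs are designed so that, by then, her wealth has moved to the other game, where she is now richer than she was against the ghost. This contradicts the choice of the ghost.

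It remains to check that there is enough money for the opening bids of all the agents together. This is where the constant $\sqrt2-1$ comes from.

\subsection{The Bidding Game}

We fix some constants. Let $x=\sum_ip_i$ and $W=1+\sqrt2$. Since $x(1+W)<\sqrt2$, we can choose $\varepsilon\in(0,1/m)$ so small that
\[
y:=x\Big(1+\frac{W}{1-m\varepsilon}\Big)<\sqrt2 .
\]
Then $y+y^2/2<W$. Define $\delta>0$ and choose $\eta\in(0,1)$ so that
\begin{equation}\label{eq:constants}
y+\frac{y^2}{2}+5n\delta=W
\qquad\text{and}\qquad
\eta\,(2W+2)\le\delta .
\end{equation}

The game depends on weights for the goods, which we will choose later from the polytope
\[
\Lambda=\Big\{\lambda\in\mathbb R^M:\ \sum_{e}\lambda_e=1\text{ and }\lambda_e\ge\varepsilon\text{ for all }e\Big\}.
\]
For $\lambda\in\Lambda$ we write $\ip{u}{u'}=\sum_e\lambda_eu_eu'_e$. A \emph{bid} is a vector in $\mathbb Z_{\ge0}^M$. The \emph{cost} of a tuple of bids is
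\[
\Phi(b_1,\dots,b_k)=\sum_{i}\ip{b_i}{\one}+\sum_{i<l}\ip{b_i}{b_l}.
\]
Changing a bid also incurs a small fee, whose purpose is to make the process finite. For bids $u\ne u'$, let
\[
\fee(u,u')=\eta^{1+\ell},\qquad\text{where }\ \ell=\min\big\{\min(u_e,u'_e):u_e\ne u'_e\big\},
\]
and let $\fee(u,u)=0$.

\begin{definition}
The game $G_i(\lambda)$ is played by agent $i$ (she) and an opponent (he), who move alternately. A position $(b,a;q,z)$ consists of her bid $b$, her cash $a\ge0$, his bid $q$, and his cash $z\ge0$, subject to $a+z+\Phi(b,q)\le W$. It also specifies whose turn it is.
\begin{itemize}
\item She may replace $b$ by a bid $b'$, paying $\ip{b'-b}{q+\one}+\fee(b,b')$. She may choose $b'=b$ only if the set $\{e:b_e>q_e\}$ is acceptable for her.
\item He may replace $q$ by any bid $q'$, possibly $q'=q$, paying $\ip{q'-q}{b+\one}+\fee(q,q')$.
\end{itemize}
Payments may be negative. A move is legal only if the mover's cash stays nonnegative. She loses if it is her turn and she has no legal move.
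\end{definition}

The mover pays the change in $\Phi$ plus the fee. Hence each move lowers $a+z+\Phi(b,q)$ by exactly its fee, and the fees of any play sum to at most $W$. All entries of all bids are at most $H=W/\varepsilon$. It follows that each player has finitely many legal moves in every position, and that a play contains at most $K=W\eta^{-1-H}$ moves that change a bid.

A position is \emph{losing} if the opponent can force her to lose within some bounded number of moves. The least such number is the \emph{rank} of the position. All other positions are \emph{safe}. If it is his turn in a safe position, then all his moves lead to safe positions. If it is her turn in a safe position, then she has a move to a safe position, because she has only finitely many moves.

Let $\alpha_i(\lambda)$ be the supremum of $a$ over all losing positions $(0,a;q,z)$ of $G_i(\lambda)$ in which it is her turn. The position $(0,0;0,0)$ is one of these, since the empty set is poor and she cannot afford any change. So $0\le\alpha_i(\lambda)\le W$.

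\begin{definition}
A bid $q$ is a \emph{ghost} of agent $i$ at $\lambda$ if $G_i(\lambda)$ has a losing position $(0,a;q,z)$, with her to move, such that $a\ge\alpha_i(\lambda)-3\delta$.
\end{definition}

Note that every ghost at $\lambda$ satisfies $\ip{q}{\one}=\Phi(0,q)\le W$.

\subsection{Stealing the Strategy of a Ghost}

The following lemma is the heart of the proof. It assumes nothing about the opponent's bid or cash.

\begin{lemma}\label{lem:mirror}
Let $q^*$ be a ghost of agent $i$ at $\lambda$, and let $S$ be unavoidable for her. Consider any position of $G_i(\lambda)$ in which her bid is $(q^*+\one)|_S$, her cash is $5\delta$, and it is his turn. This position is safe.
\end{lemma}

\begin{proof}
Suppose that it is losing. We run two plays of $G_i(\lambda)$. Play $1$ starts from the given position. Play $2$ starts from a losing position $(0,a^*;q^*,z^*)$ with $a^*\ge\alpha_i(\lambda)-3\delta$. In both plays the opponent always moves to a losing position of smaller rank. Let him make his first move in play $1$, so that it is her turn in both plays.

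For $A\in\{1,2\}$, we denote the other play by $B$, and we write $b^A$, $a^A$, $q^A$ for her bid, her cash, and his bid in play $A$. Say that play $A$ is \emph{matched} if
\[
b^A=(q^B+\one)|_S .
\]
At this point play $1$ is matched. Play $2$ is not, since $S\ne\emptyset$. We repeat the following step, in which she moves in one play and he replies in the same play.
\begin{itemize}
\item If play $A$ is not matched, she makes the \emph{copying move} that replaces $b^A$ by $(q^B+\one)|_S$. If she cannot afford it, we stop.
\item If both plays are matched, she keeps her bid in a play where this is legal.
\end{itemize}
The play in which a step takes place is matched after that step. So at most one play is unmatched at any time.

The second kind of step is always possible. Indeed, when both plays are matched, each $e\in S$ satisfies $b^1_e>q^1_e$ or $b^2_e>q^2_e$. So the sets she wins in the two plays cover $S$. As $S$ is unavoidable, one of them is acceptable.

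Every step lowers the rank in one of the plays. Hence the process stops, at a copying move that she cannot afford.

\medskip
\noindent\emph{Her fees are small.}
The first copying move has fee $\eta$. Every later one, including the one she cannot afford, answers a single move of the opponent in the other play. If he went from $q$ to $q'$, then she goes from $(q+\one)|_S$ to $(q'+\one)|_S$. She changes only coordinates that he changed, and her entries are larger by one. So her fee is at most $\eta$ times his. His fees sum to at most $W$ in each play. Thus the fees of all these copying moves sum to at most $\eta(2W+1)$.

\medskip
\noindent\emph{Her wealth is conserved.}
Consider the quantity
\[
I=a^1+a^2+\ip{b^1}{b^2}.
\]
Initially $I=5\delta+a^*$, and the opponent's moves do not affect it. When she makes a copying move in play $A$, play $B$ is matched, so $q^A+\one$ agrees with $b^B$ on $S$. Her old bid $b^A$ and her new bid $\hat b=(q^B+\one)|_S$ are supported on $S$. She therefore pays
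\[
\ip{\hat b-b^A}{b^B}+\fee(b^A,\hat b),
\]
and $I$ drops by exactly the fee.

\medskip
Now look at the copying move that she cannot afford, say in play $A$. We have $a^A<\ip{\hat b-b^A}{b^B}+\fee(b^A,\hat b)$. Since $b^B$ is supported on $S$, this gives
\[
a^B+\ip{b^B}{q^B+\one}=a^B+\ip{\hat b}{b^B}>I-\fee(b^A,\hat b)\ge5\delta+a^*-\eta(2W+1).
\]
It is her turn in play $B$. Let her replace $b^B$ by $0$ there. She receives $\ip{b^B}{q^B+\one}$ and pays a fee of $\eta$. By \eqref{eq:constants}, her cash is then more than
\[
5\delta+a^*-\eta(2W+2)\ge\alpha_i(\lambda)+\delta .
\]
In particular, the move is legal. After his reply we have a losing position in which it is her turn, her bid is $0$, and her cash exceeds $\alpha_i(\lambda)$. This contradicts the definition of $\alpha_i(\lambda)$.
\end{proof}

\subsection{Choosing the Weights}

The opening bids would be too expensive if the ghosts of many agents were concentrated on the same few goods. We prevent this by a fixed point argument on $\lambda$. For that we need ghosts to survive small changes of the weights.

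\begin{lemma}\label{lem:stable}
There is a $\gamma>0$ with the following property. For every agent $i$ and every $\lambda\in\Lambda$, there is a bid $q_i(\lambda)$ that is a ghost of $i$ at every $\lambda'\in\Lambda$ with $\|\lambda-\lambda'\|_1\le\gamma$.
\end{lemma}

\begin{proof}
Choose $\gamma$ so that $(K+1)H(H+1)\gamma\le\delta/2$, and let $\|\lambda-\lambda'\|_1\le\gamma$. We claim that if $(0,a;q,z)$ is losing in $G_i(\lambda)$ with her to move, and $a\ge\delta$, then $(0,a-\delta;q,z+\delta/2)$ is losing in $G_i(\lambda')$.

The latter is a valid position, because the cost of $q$ changes by at most $H\gamma\le\delta/2$. Run the two games in parallel. Her moves in $G_i(\lambda')$ are copied to $G_i(\lambda)$. There the opponent replies so as to lower the rank, and his replies are copied back. The payment for a move differs between the two games by at most $H(H+1)\gamma$, and it is zero in both if the bid is kept. So the accumulated difference, including the move being copied, is at most $\delta/2$. Hence she always has at least as much cash in $G_i(\lambda)$ as in $G_i(\lambda')$, and the reverse holds for him. All copied moves are thus legal, and the claim follows.

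By the claim and by symmetry, $|\alpha_i(\lambda)-\alpha_i(\lambda')|\le\delta$. If $\alpha_i(\lambda)\le2\delta$, let $q_i(\lambda)=0$. The position $(0,0;0,0)$ shows that this is a ghost at $\lambda'$. Otherwise, let $q_i(\lambda)$ be his bid in a losing position $(0,a;q,z)$ of $G_i(\lambda)$, with her to move, such that $a\ge\alpha_i(\lambda)-\delta$. The claim gives a losing position of $G_i(\lambda')$ with the same bids and with cash $a-\delta\ge\alpha_i(\lambda')-3\delta$.
\end{proof}

\begin{lemma}\label{lem:weights}
There are $\lambda^*\in\Lambda$ and, for each agent $i$, a random ghost $q_i^*$ of $i$ at $\lambda^*$, such that
\[
\sum_{i\in N}p_i\,\E[q^*_{ie}]\le\frac{xW}{1-m\varepsilon}\qquad\text{for every }e\in M.
\]
\end{lemma}

\begin{proof}
Cover $\Lambda$ by finitely many open $\ell_1$-balls of radius $\gamma$, with centers $\lambda^1,\dots,\lambda^r\in\Lambda$. Let $\rho_1,\dots,\rho_r$ be a continuous partition of unity subordinate to this cover, and define
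\[
F(\lambda)=\sum_{t=1}^r\rho_t(\lambda)\sum_{i\in N}p_i\,q_i(\lambda^t).
\]
The map that sends $\lambda$ to the Euclidean projection of $\lambda+F(\lambda)$ onto $\Lambda$ is continuous. By Brouwer's theorem it has a fixed point $\lambda^*$. With the ordinary dot product, this means that
\[
\lambda\cdot F(\lambda^*)\le\lambda^*\cdot F(\lambda^*)\qquad\text{for all }\lambda\in\Lambda .
\]
Let $q_i^*=q_i(\lambda^t)$ with probability $\rho_t(\lambda^*)$, so that $F(\lambda^*)=\sum_ip_i\E[q_i^*]$. By Lemma~\ref{lem:stable}, $q_i^*$ is always a ghost at $\lambda^*$. Hence $\lambda^*\cdot q_i^*\le W$, and so $\lambda^*\cdot F(\lambda^*)\le xW$. For each good $e$ there is a $\lambda\in\Lambda$ with $\lambda_e\ge1-m\varepsilon$. Since $F$ is nonnegative, we obtain $(1-m\varepsilon)F_e(\lambda^*)\le xW$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
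We use the weights $\lambda^*$ of Lemma~\ref{lem:weights} throughout.

\medskip
\noindent\emph{The opening bids.}
Draw the ghosts $q_i^*$ and the sets $S_i\sim\mathcal D_i$, all independently, and let $b_i=(q_i^*+\one)|_{S_i}$. For every good $e$,
\[
\sum_i\E[b_{ie}]\le\sum_ip_i\big(1+\E[q_{ie}^*]\big)\le y .
\]
The bids of different agents are independent and the weights sum to $1$, so
\[
\E\big[\Phi(b_1,\dots,b_n)\big]\le y+\frac{y^2}{2}=W-5n\delta .
\]
Fix an outcome with $\Phi(b_1,\dots,b_n)\le W-5n\delta$, and give each agent $i$ the cash $a_i=5\delta$.

\medskip
\noindent\emph{The play.}
At any time, let
\[
q_{-i}=\sum_{k\ne i}b_k
\qquad\text{and}\qquad
Z_i=\sum_{k\ne i}a_k+\sum_{\substack{k<l\\ k,l\ne i}}\ip{b_k}{b_l}.
\]
Initially, $a_i+Z_i+\Phi(b_i,q_{-i})=5n\delta+\Phi(b_1,\dots,b_n)\le W$. So $(b_i,a_i;q_{-i},Z_i)$, with the opponent to move, is a position of $G_i(\lambda^*)$. It is safe by Lemma~\ref{lem:mirror}. Agent $i$ starts her own play of $G_i(\lambda^*)$ from this position.

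The agents now take turns in the order $1,\dots,n,1,\dots$. On her turn, agent $i$ treats the change in $q_{-i}$ since her previous turn, or since the start, as one move of her opponent. She answers with a move to a safe position, and updates $b_i$ and $a_i$ accordingly.

We must check that the moves she attributes to her opponent are legal. When an agent $k\ne i$ changes her bid by $\Delta$, the quantity $Z_i$ drops by $\ip{\Delta}{b_i+\one}$ plus the fee paid by $k$. Suppose that $q_{-i}$ changes from $q$ to $q'\ne q$ between two turns of $i$, and let $e$ be a good that determines $\fee(q,q')$. Every other agent has moved at most once, so one of them changed her bid on $e$ from a value at most $q_e$ to a value at most $q'_e$. That agent paid a fee of at least $\fee(q,q')$. By induction, the opponent's cash in the play of agent $i$ is always at least $Z_i$, which is nonnegative. So his moves are legal, and every agent stays in safe positions forever.

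\medskip
\noindent\emph{The allocation.}
Each agent changes her bid at most $K$ times. Thus there is a round in which all agents keep their bids. By the rules of the game, the set
\[
A_i=\Big\{e\in M: b_{ie}>\sum_{k\ne i}b_{ke}\Big\}
\]
is then acceptable for every agent $i$. These sets are pairwise disjoint.
\end{proof}

\section{Guarantees with Fewer Bundles}\label{sec:fewer}

If an agent settles for $1/k$ of her share, then her bundles are $k$-unavoidable, and Lemma~\ref{lem:capacity} lets her spread her demand more thinly. That lemma needs small sets to be poor. So we first serve the agents who are content with few goods, and then apply Theorem~\ref{thm:main} to the remaining agents and goods.

\subsection{A Trade-off between Value and Bundles}

Removing single goods already gives the following.

\begin{theorem}\label{thm:tradeoff}
Let $k\ge2$ be an integer, and let $d\ge\max\big\{n,\ \frac{3(1+\sqrt2)}{k+1}\,n\big\}$. For $n$ agents with subadditive valuations, there is an allocation with $v_i(A_i)\ge\frac1k\mms_i(d)$ for all $i\in N$.
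\end{theorem}
\begin{proof}
We may assume that all shares are positive. Call a set acceptable for $i$ if it is worth at least $\mms_i(d)/k$. As long as some remaining agent accepts a single remaining good, give it to her. Suppose that this serves $r<n$ agents.

Every other agent still has $d-r$ intact bundles of her optimal partition. They are $k$-unavoidable by Claim~\ref{cl:value}. By Lemma~\ref{lem:capacity} with $t=1$ and $L=\emptyset$, each has capacity at least $(k+1)/3$. Claim~\ref{cl:combine} now gives distributions whose loads sum to at most
\[
\frac{3(n-r)}{(k+1)(d-r)}\le\frac{3n}{(k+1)d}<\sqrt2-1 ,
\]
where the last inequality is strict because $\sqrt2$ is irrational. Theorem~\ref{thm:main} completes the allocation.
\end{proof}

The cases $k=3$ and $k=4$ give the bounds $1.82n$ and $1.45n$ from the introduction.

\subsection{The Case $d=n$}

For $d=n$, Theorem~\ref{thm:tradeoff} gives a ratio of $1/7$. A longer greedy phase does better.

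\begin{theorem}\label{thm:fifth}
For $n$ agents with subadditive valuations, there is an allocation with
\[
v_i(A_i)\ge\tfrac15\aps_i(1/n)\ge\tfrac15\mms_i(n)\qquad\text{for all }i\in N.
\]
\end{theorem}

The capacity bound for a $5$-unavoidable set approaches $5/2>1+\sqrt2$ as $t$ grows. The difficulty is that the goods removed to make $t$ large damage the bundles of the other agents. We therefore run the greedy phase up to sets of size $15$. If it serves many agents with sets of size $6$ or more, this pays for the damage. If it serves few, we return those sets, and we show that few bundles have a low capacity.

\begin{proof}
We may assume that all shares are positive, by replacing each agent whose share is zero with a copy of one whose share is not. Call a set acceptable for $i$ if it is worth at least $\aps_i(1/n)/5$. Scaling the distribution that defines her share, each agent gets a fractional packing $(\omega_B)$ of total weight $n$ that consists of $5$-unavoidable sets $B$.

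\medskip
\noindent\emph{The greedy phase.}
While some unserved agent accepts a set of at most $15$ unused goods, choose such an agent and set with the set as small as possible, and give it to her. The sizes of the chosen sets never decrease. Let $\sigma(e)$ be the size of the set in which good $e$ was used, and let $s_i$ be the size of the set given to agent $i$. For unused goods and unserved agents, these \emph{labels} are $16$. By the greedy rule,
\begin{equation}\label{eq:poor}
\text{if $|X|<s_i$ and $|X|<\sigma(e)$ for all $e\in X$, then $X$ is poor for agent $i$.}
\end{equation}
Let $r_s$ be the number of agents with label $s$. For $s\le15$, exactly $sr_s$ goods have label $s$. Let $n'=n-\sum_{s\le5}r_s$. We are done if $n'=0$. Otherwise, for $6\le s\le16$ put
\[
f_s=\frac{r_s}{n'},\qquad\theta_s=\frac{16-s}{10},\qquad\text{and let}\qquad\Theta=\sum_{s=6}^{16}f_s\theta_s .
\]
Note that the $f_s$ sum to $1$. In each of the two cases below, we keep some of the greedy sets and let $D$ be the set of all other goods. For each agent $i$ who is left without a set, we bound $T_i=\sum_B\omega_B\,\capa(B\cap D)$ from below. By Claim~\ref{cl:combine} and Theorem~\ref{thm:main}, it suffices to show that $\sum_i1/T_i<0.413$, since $0.413<\sqrt2-1$.

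\medskip
\noindent\emph{Case 1: $\Theta\le1/5$.}
We keep only the sets of size at most $5$. So $D=\{e:\sigma(e)\ge6\}$, and the $n'$ agents with $s_i\ge6$ remain. For $6\le s\le16$, let
\[
h_s=3\big(g(15)-g(s-1)\big)=\frac{3(16-s)}{31(2s-1)} .
\]
This is decreasing in $s$, and it satisfies $h_s\le\frac{30}{341}\theta_s$ and $sh_s\le\frac{180}{341}\theta_s$.

Fix a remaining agent $i$ and a set $B$ of her packing. Let $t$ be the largest integer in $[5,s_i-1]$ such that at most $10$ goods of $B\cap D$ have label at most $t$, and let $L$ be the set of these goods. By \eqref{eq:poor}, $L$ is a union of two poor sets, and every subset of $(B\cap D)\setminus L$ with at most $t$ goods is poor. Put $\nu(B)=\sum_{e\in B\setminus D}1/\sigma(e)$. We claim that
\begin{equation}\label{eq:case1a}
\capa(B\cap D)\ge\big(1-\nu(B)\big)\big(1+3g(t)\big).
\end{equation}

This is trivial if $\nu(B)\ge1$. Otherwise $B\setminus D$ has $a\le4$ goods, where $\nu(B)\ge a/5$, and each of them is poor on its own. If $a\le3$, then $B\cap D$ is $(5-a)$-unavoidable. Lemma~\ref{lem:capacity} gives a capacity of at least $1+(3-a)g(t)$, which is at least $(1-a/5)(1+3g(t))$ because $g(t)\le1/2$. If $a=4$, then two of the four goods have labels at least $3$, so together they form a poor set. Hence $B\cap D$ is unavoidable, and its capacity is at least $1\ge(1+3g(t))/5$. This proves \eqref{eq:case1a}.

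We have $1+3g(t)=\frac{76}{31}-h_{t+1}$. Either $t+1=s_i$, or at least $11$ goods of $B\cap D$ have label at most $t+1$. In both situations, $h_{t+1}\le h_{s_i}+\frac1{11}\sum_{e\in B\cap D}h_{\sigma(e)}$. Together with \eqref{eq:case1a}, this yields
\[
\capa(B\cap D)\ge\big(1-\nu(B)\big)\Big(\frac{76}{31}-h_{s_i}\Big)-\frac1{11}\sum_{e\in B\cap D}h_{\sigma(e)} ,
\]
an inequality that is again trivial when $\nu(B)\ge1$. We sum it with the weights $\omega_B$. Each good has total weight at most $1$, so $\sum_B\omega_B\nu(B)\le n-n'$, and
\[
\frac{T_i}{n'}\ge\frac{76}{31}-h_{s_i}-\frac1{11}\sum_{s=6}^{15}sf_sh_s
\ge\frac{76}{31}-\frac{30}{341}\theta_{s_i}-\frac{180}{3751}\Theta
\ge2.442-0.088\,\theta_{s_i}.
\]
The average of $\theta_{s_i}\in[0,1]$ over the remaining agents is $\Theta$. By convexity,
\[
\sum_i\frac1{T_i}\le\frac{1-\Theta}{2.442}+\frac{\Theta}{2.354}\le\frac{0.8}{2.442}+\frac{0.2}{2.354}<0.413 .
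\]

\medskip
\noindent\emph{Case 2: $\Theta>1/5$.}
We keep all the greedy sets. So $D=\{e:\sigma(e)=16\}$, and $f_{16}n'$ agents remain, where $f_{16}\le1-\Theta<4/5$. Give each used good a \emph{charge}, which is $16/5$ if $\sigma(e)=1$, and $\big(7-\min(\sigma(e),6)\big)/5$ otherwise. A greedy set of size $s\le5$ has total charge at most $16/5$. A greedy set of size $s\ge6$ has total charge $s/5$.

Fix a remaining agent and a set $B$ of her packing, and let $U(B)$ be the total charge of $B\setminus D$. We claim that
\begin{equation}\label{eq:case2}
\capa(B\cap D)\ge\frac{61}{93}\Big(\frac{16}5-U(B)\Big).
\end{equation}

We may assume that $U(B)<16/5$, so no good of $B$ has label $1$. Split $B\setminus D$ into groups as follows. Take an ungrouped good $e$ with the smallest label, and group it with $\min(\sigma(e),6)-2$ other ungrouped goods, or with all of them if there are fewer. Every group is poor by \eqref{eq:poor}. Every group except possibly the last has charge at least $1$, and the last has charge at least $1/5$. So the number $a$ of groups is at most $U(B)+4/5<4$.

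The set $B\cap D$ is $(5-a)$-unavoidable. Lemma~\ref{lem:capacity} with $t=15$ and $L=\emptyset$ gives it a capacity of at least $1+\frac{15}{31}(3-a)$. For $a\in\{1,2,3\}$ this is at least $\frac{61}{93}(4-a)$, and for $a=0$ it is more than $\frac{61}{93}\cdot\frac{16}5$. This proves \eqref{eq:case2}.

Summing \eqref{eq:case2} with the weights $\omega_B$, we get
\[
T_i\ge\frac{61}{93}\Big(\frac{16}5n'-\frac15\sum_{s=6}^{15}sr_s\Big)
=\frac{61}{465}\,n'\,(16f_{16}+10\Theta)
>\frac{61}{465}\,n'\,(16f_{16}+2).
\]
Therefore
\[
\sum_i\frac1{T_i}\le\frac{465}{61}\cdot\frac{f_{16}}{16f_{16}+2}\le\frac{465}{61}\cdot\frac{0.8}{14.8}<0.413 .\qedhere
\]
\end{proof}

\section{Conclusions}

The main question left open is whether Corollary~\ref{cor:half}(i) holds for $d=n$. Since the optimal ratio for $d=n$ is the reciprocal of an integer \citep{FF26}, it is now one of $1/2$, $1/3$, $1/4$ and $1/5$. A positive answer would follow if $\sqrt2-1$ could be replaced by $1$ in Theorem~\ref{thm:main}, with equality allowed. We know of no counterexample to that statement.

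Lemma~\ref{lem:mirror} places no restriction on the loads. The whole loss in our argument comes from paying for the opening bids, and specifically from the term $y^2/2$ in \eqref{eq:constants}, which accounts for goods on which two agents both bid. A better way of opening the game, or a different cost function, would translate directly into fewer bundles.

It would also be interesting to make the result algorithmic. Our strategies come from the solution of an exponentially large game, and we do not know how to find the allocation efficiently, even with demand queries and a larger constant in place of $1+\sqrt2$.

\end{document}
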